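# How large must a finite quotient be to distinguish two Fuchsian groups?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma,\Lambda$ be non-isomorphic Fuchsian groups, and let $L$ be the least common multiple of their cone orders. We show that they are distinguished by a finite quotient of order polynomial in $L$, unless both are cocompact of genus zero. In that case we obtain order $L^{O(\sqrt L)}$ for a bounded number of cone points, and we prove that no polynomial bound exists. The exponent $1/2$ is optimal if there are infinitely many Sophie Germain primes.

## 1. Introduction

Fuchsian groups are finitely generated and non-elementary. A non-cocompact one is a free product $F_b*C_{m_1}*\dots*C_{m_k}$, and we write $x_i$ for a generator of $C_{m_i}$. A cocompact one has a presentation
$$\langle a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_k\mid x_i^{m_i}=1,\ [a_1,b_1]\cdots[a_g,b_g]\,x_1\cdots x_k=1\rangle ,$$
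and we put $b=2g$. In both cases $b$ is the first Betti number and the $m_i\ge2$ are the *cone orders*. A cocompact group with $g=0$ is *polygonal*. It is written $\Delta(m_1,\dots,m_k)$ and has $k\ge3$.

For two Fuchsian groups, let $D=D(\Gamma,\Lambda)$ be the least order of a finite group that is a quotient of exactly one of them. Let $L$ be the least common multiple of all their cone orders, and let $n$ be the larger of the two values of $b+k$.

### Previous results

Bridson, Conder and Reid [BCR] proved that $D<\infty$ when $\Gamma\not\cong\Lambda$, and described distinguishing quotients for triangle groups. Chan and Styron [CS] proved, for groups with the same number $k$ of cone points and first Betti numbers at most $b$, that
$$D\ll (L+1)^{15+L^{15(b+k)}}.$$
Their proof gives the stronger form $\log D\ll (b+k)L^{15}\log 2L$, with $L^{30}$ in place of $L^{15}$ in one case. I know of no better general upper bound, and of no lower bound superpolynomial in $L$. A related question for $F_2$-by-$\mathbb Z$ groups is studied in [Ue].

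### New results

Put
$$\sigma=\max_m\ \prod_{p^2\mid m}p,$$
where $m$ runs over the cone orders of both groups and $p$ over primes. Then $\sigma\le\sqrt{\max m}\le\sqrt L$, and $\sigma=1$ when $L$ is squarefree.

**Theorem A.** *There is an effective absolute constant $C$ such that, for all non-isomorphic Fuchsian groups $\Gamma,\Lambda$:*

1. *if they are not both polygonal, then $D\le (CL)^{55n}$;*
2. *if both are polygonal, then $D\le (CL)^{170\sigma n}$.*

*In particular, $\log D\ll n\sqrt L\,\log 2L$ in all cases.*

Part 1 is optimal up to the constants. Indeed, for $p$ prime and $n\ge4$,
$$D(C_p^{*n},C_p^{*(n-1)})=p^n=L^n .$$
The group $C_p^n$ distinguishes these free products. Conversely, adjoining a new element of order $p$ to a subgroup multiplies its order by at least $p$. So a group generated by $n$, but not by $n-1$, elements of order $p$ has order at least $p^n$.

The exception for polygonal groups is necessary. For a prime $p\ge5$, let $e(p)$ be the least divisor of $p-1$ greater than $2$. Let
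$$\Gamma_p=\Delta(p^2,p,\dots,p),\qquad \Lambda_p=\Delta(p,p,\dots,p),$$
each with $20$ cone points. For this pair $L=p^2$ and $\sigma=p$.

**Theorem B.** *For all sufficiently large primes $p$,*
$$D(\Gamma_p,\Lambda_p)>2^{e(p)/10}.$$
*Conversely, if $\eta>0$ and $e(p)\ge p^\eta$, then $\log D(\Gamma_p,\Lambda_p)\ll_\eta e(p)\log p$.*

By Heath-Brown [HB, Lemma 1], there are infinitely many primes $p$ for which every prime factor of $(p-1)/2$ exceeds $p^{1/4}$. If $(p-1)/2$ is an odd prime, then $e(p)=(p-1)/2$. This gives the following.

**Corollary C.** *There is $c>0$ such that infinitely many pairs with $n=20$ have $D\ge\exp(cL^{1/8})$. If there are infinitely many Sophie Germain primes, then infinitely many such pairs have $D\ge\exp(c\sqrt L)$.*

Only the last sentence is conditional. I do not claim that the product $\sigma n$ in Theorem A is optimal when both factors grow.

### Methods

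The papers [BCR, CS] distinguish groups by abelian extensions of a common quotient. We keep this idea, but use the cocycles of a module of dimension at most four instead of the whole homology of the kernel. The only deep input to Theorem A is Linnik's theorem.

Theorem B uses the classification of finite simple groups and a new monotonicity lemma for lifting generating tuples (Lemma 5). That lemma builds on the lifting invariant of Serre and Fried (see [RV]), on counting lifts by characters (compare [Tu]), and on the Weil character computation of Howe and Isaacs [Ho, Is].

## 2. Tests

Let $R$ be the least integer such that every reduced residue class modulo $2L$ contains a prime at most $R$. Then $R>2L$. Linnik's theorem, in the form due to Xylouris [Xy], gives $R\le(CL)^5$ for an effective absolute constant $C$.

A *test* is a pair $(H,V)$, where $H$ is a finite group and $V$ is a finite-dimensional $H$-module over a finite field $\mathbb F$ of characteristic not dividing $L$. Its *cost* is
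$$|H|\cdot|\mathbb F|^{\,n(\dim V)^2}.$$
The module need not be faithful or irreducible.

**Lemma 1.** *Suppose that $(H,V)$ has cost less than $D$. For every homomorphism $\rho:\Gamma\to H$ there is a homomorphism $\rho':\Lambda\to H$ with the same image and with $\dim Z^1(\Lambda,V_{\rho'})\ge\dim Z^1(\Gamma,V_\rho)$.*

*Proof.* Let $c_1,\dots,c_t$ be a basis of $Z^1(\Gamma,V_\rho)$. Since $\Gamma$ is generated by $n$ elements, $t\le n\dim V$. Let $Q$ be the image of the homomorphism
$$(c_1,\dots,c_t;\rho):\Gamma\to V^t\rtimes H.$$
Then $|Q|<D$, so $\Lambda$ maps onto $Q$. The $t$ coordinate maps $Q\to V$ are linearly independent cocycles, and so are their pullbacks to $\Lambda$. ∎

Put $\varepsilon=1$ if $\Gamma$ is cocompact and $\varepsilon=0$ otherwise. The next formula goes back to Weil [We].

**Lemma 2.** *For every $\rho:\Gamma\to H$,*
$$\dim Z^1(\Gamma,V_\rho)=b\dim V+\sum_{i=1}^k\dim[V,\rho(x_i)]-\varepsilon\dim[V,\rho(\Gamma)].$$

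*Proof.* On $F_b*C_{m_1}*\dots*C_{m_k}$, a cocycle $c$ takes arbitrary values on the free generators. Its value on $x_i$ is an arbitrary element of
$$\ker(1+x_i+\dots+x_i^{m_i-1})=(x_i-1)V.$$
This settles the case $\varepsilon=0$.

For $\varepsilon=1$ we must show that evaluation on the long relator has image $[V,\rho(\Gamma)]$. Modulo this subspace, $c$ is a homomorphism that kills commutators and the $x_i$. This gives one inclusion.

Conversely, let $\phi$ be a linear functional vanishing on the image. We show that the generators fix $\phi$, taking them in the order in which they occur in the relator. We have
$$c(aba^{-1}b^{-1})=(1-aba^{-1})c(a)+(a-aba^{-1}b^{-1})c(b).$$
If the generators before $(a,b)=(a_j,b_j)$ fix $\phi$, this gives $\phi aba^{-1}=\phi$ and $\phi a=\phi b^{-1}$. Thus $aba^{-1}$ and $ab$ fix $\phi$, and hence so do $a$ and $b$. Similarly $\phi(x_i-1)=0$ for each $i$ in turn. So $\phi$ vanishes on $[V,\rho(\Gamma)]$. ∎

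Call $\dim[V,h]$ the *rank* of $h\in H$, and define
$$w_\Gamma=w_\Gamma(H,V)=\max_{\rho:\Gamma\to H}\ \sum_i\dim[V,\rho(x_i)].$$
If $\Gamma$ and $\Lambda$ have the same $b$ and $\varepsilon$, the two lemmas give
$$w_\Gamma(H,V)=w_\Lambda(H,V)\quad\text{for every test of cost less than }D.\tag{1}$$

We also need a standard fact, essentially due to Macbeath [Ma].

**Lemma 3.** *Let $k\ge3$ and $\lambda_1,\dots,\lambda_k\in\mathbb F^\times\setminus\{\pm1\}$. There are $X_i\in \mathrm{SL}_2(\mathbb F)$ with eigenvalues $\lambda_i^{\pm1}$ and $X_1\cdots X_k=1$.*

*Proof.* Take $X_4,\dots,X_k$ diagonal, and put
$$X_i=\begin{pmatrix}\lambda_i&1\\0&\lambda_i^{-1}\end{pmatrix}\ (i=1,3),\qquad X_2=\begin{pmatrix}\lambda_2&0\\v&\lambda_2^{-1}\end{pmatrix}.$$
The matrices $X_1X_2$ and $(X_3\cdots X_k)^{-1}$ are non-scalar, and they have the same trace for a suitable $v$. They are then conjugate in $\mathrm{GL}_2(\mathbb F)$. Conjugate $X_1$ and $X_2$ accordingly. ∎

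## 3. Proof of Theorem A, part 1

Suppose that $D>R^{11n}$. We show that $\Gamma\cong\Lambda$. Let $k'$ be the number of cone points of $\Lambda$. Fix a prime $r\le R$ with $r\equiv1\pmod{2L}$. Every test below is over $\mathbb F_r$ and costs at most $R^{9n+3}$. This is at most $R^{11n}$, since $n\ge2$.

**Step 1: the Betti numbers agree.** Apply Lemmas 1 and 2 with $H=1$ and $V=\mathbb F_r$.

**Step 2: both groups are cocompact, or neither is.** Suppose that only $\Gamma$ is cocompact. Let $H=\mathrm{PGL}_2(r)$ act on $V=\mathfrak{sl}_2(\mathbb F_r)$. Every nontrivial semisimple element has rank $2$.

The group $\Lambda$ is a free product of at least two nontrivial cyclic groups. Send their generators to nontrivial diagonal elements, and then conjugate one image so that $[V,\rho(\Lambda)]=V$. Lemmas 1 and 2 give $3b+2k'\le3b+2k-3$, so $k\ge k'+2$.

Next choose $\lambda_i\in\mathbb F_r^\times$ of order $2m_i$. There is a homomorphism $\Gamma\to H$ that is nontrivial on every $x_i$. For $k\ge3$, use Lemma 3. For $k=2$ we have $g\ge1$, and we take
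$$x_i\mapsto\operatorname{diag}(\lambda_i,\lambda_i^{-1}),\qquad a_1\mapsto\operatorname{diag}(1,\lambda_1\lambda_2),\qquad b_1\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Here and below, unmentioned generators map to $1$. The lemmas now give $3b+2k-3\le3b+2k'$, so $k\le k'+1$. This is a contradiction.

**Step 3: neither group is cocompact.** Let $d\mid L$. Let $H\le\mathbb F_r^\times$ have order $L$, with $h\in H$ acting on $V=\mathbb F_r$ as $h^d$. Then
$$w_\Gamma=\#\{i:m_i\nmid d\}.$$
For $d=1$ this is $k$. By Möbius inversion, these numbers determine the multiset of cone orders. So (1) gives $\Gamma\cong\Lambda$.

**Step 4: both groups are cocompact.** They have the same genus $g\ge1$. Let
$$H=\langle\theta,\iota\mid\theta^{2L}=\iota^{2L}=1,\ \iota\theta\iota^{-1}=\theta^{-1}\rangle .$$
Let $\zeta\in\mathbb F_r^\times$ have order $2L$, and let $d\mid L$. On $V=\mathbb F_r^2$, let $\theta$ act as $\operatorname{diag}(\zeta^d,\zeta^{-d})$ and let $\iota$ swap the coordinates.

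If $m\mid L$, an element of $H$ of order dividing $m$ has the form $\theta^a\iota^{2j}$ with $\theta^{am}=1$. It acts trivially when $m\mid d$. Hence $w_\Gamma\le2\,\#\{i:m_i\nmid d\}$. Equality is attained by
$$x_i\mapsto\theta^{2L/m_i},\qquad a_1\mapsto\theta^{-\sum_iL/m_i},\qquad b_1\mapsto\iota .$$
We conclude as in Step 3. ∎

## 4. Proof of Theorem A, part 2

Let both groups be polygonal, and suppose that $D>R^{34\sigma n}$. Let $\delta(m)$ be the multiplicity of $m$ as a cone order of $\Gamma$, minus its multiplicity for $\Lambda$. We show that $\delta=0$.

Take a prime $r\le R$ with $r\equiv1\pmod{2L}$. For the test $(\mathrm{PSL}_2(r),\mathfrak{sl}_2)$, Lemma 3 gives $w_\Gamma=2k$. So the two groups have the same $k$, that is,
$$\sum_m\delta(m)=0.\tag{2}$$

For $d\mid L$, let $d'$ be the largest divisor of $L$ coprime to $d$, and put
$$\Phi(d)=\sum_{m\mid d}\delta(m),\qquad f(d)=\prod_{p:\ 0<v_p(d)<v_p(L)}p .$$

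**Lemma 4.** *If $f(d)\le\sigma$, then $\Phi(d)+\Phi(d')=0$.*

*Proof.* Write $f=f(d)$. Choose a prime $r=2u+1\le R$ with
$$u\equiv d\pmod{L/d'},\qquad u\equiv-1\pmod{d'}.$$
This prescribes a reduced class for $r$ modulo $2L$, because $r\equiv\pm1$ modulo each prime dividing $L$. We have $\gcd(u,L)=d$ and $\gcd(u+1,L)=d'$.

Let $\mathbb F=\mathbb F_{r^{2f}}$. The number $a=r^2-1$ is divisible by $4dd'$, and hence by $f$. So $(1+a)^f-1$ is divisible by $fa$, and $\mathbb F^\times$ has an element of order $2dd'f$.

Let $H=\mathrm{PSL}_2(\mathbb F)$ act on $V=W\otimes W^{(r)}$. Here $W$ is the natural $\mathrm{SL}_2(\mathbb F)$-module, and $W^{(r)}$ is its twist by $t\mapsto t^r$. Since $n\ge3$, the cost is at most $|\mathbb F|^{16n+3}\le R^{34\sigma n}$.

A matrix with eigenvalues $\lambda^{\pm1}$ acts on $V$ with eigenvalues
$$\lambda^{\pm2u},\qquad\lambda^{\pm2(u+1)}.$$
If its image in $H$ has order dividing $m$, then $\lambda^{2m}=1$. Its rank is therefore at most $2$ when $m\mid d$ or $m\mid d'$.

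Now put $m_i^*=\gcd(m_i,dd'f)$, which exceeds $1$. By the definition of $f$, we have $m_i^*\mid d$ if and only if $m_i\mid d$. Likewise $m_i^*\mid d'$ if and only if $m_i\mid d'$. Apply Lemma 3 with $\lambda_i$ of order $2m_i^*$. The image of $x_i$ has rank $2$ if $m_i$ divides $d$ or $d'$, and rank $4$ otherwise. Hence
$$w_\Gamma=4k-2\,\#\{i:m_i\mid d\}-2\,\#\{i:m_i\mid d'\}.$$
The lemma follows from (1) and (2). ∎

Suppose that $\delta\ne0$. Write $\pi(m)$ for the set of primes dividing $m$. Below, "maximal" means maximal under divisibility in the support of $\delta$. The remaining tests cost at most $R^{9n+3}$.

**Step 1: every maximal $m$ is squarefree.** For $S\subseteq\pi(m)$ put
$$d_S=\prod_{p\in S}p^{v_p(m)-1}\prod_{p\notin S}p^{v_p(L)}.$$
Inclusion–exclusion gives
$$\sum_{S\subseteq\pi(m)}(-1)^{|S|}\Phi(d_S)=\sum_{a:\ m\mid a}\delta(a)=\delta(m)\ne0 .$$
Since $m$ is a cone order, $f(d_S)\le\prod_{p^2\mid m}p\le\sigma$. By Lemma 4, $\Phi(d_S)$ depends only on $\pi(d_S)$. If $p^2\mid m$, the terms for $S$ and $S\cup\{p\}$ cancel for each $S\not\ni p$. This is a contradiction.

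**Step 2: every maximal $m$ has an unshared prime factor.** Call a prime $p$ *shared* if it divides at least two of the $m_i$. This holds exactly when $C_p$ is a quotient of $\Gamma$. Since $D>L$, the two groups have the same shared primes.

Work over $\mathbb F_r$, with $r\le R$ and $r\equiv1\pmod{2L}$. For odd $p\mid L$, let $H_p=C_p$ and let $V_p$ be a faithful character. Let $H_2=C_2^2$, and let $V_2$ be the sum of its three nontrivial characters. For a set $S$ of shared primes, take
$$H=\prod_{p\in S}H_p,\qquad V=\bigotimes_{p\in S}V_p .$$
The fixed space of $(h_p)\in H$ is the tensor product of the fixed spaces of the $h_p$, since their orders are coprime.

In an abelian group of order at least $3$, the identity is a product of $j$ nontrivial elements for every $j\ge2$. So some homomorphism $\Gamma\to H$ gives $x_i$ a nontrivial $p$-component whenever $p\in S$ divides $m_i$. It minimises all the fixed spaces simultaneously. By (1) and (2),
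$$\sum_a\delta(a)\prod_{p\in S}\varphi_p(a)=0,$$
where $\varphi_p(a)=1-\mathbf 1_{p\mid a}$ for odd $p$, and $\varphi_2(a)=3-2\cdot\mathbf 1_{2\mid a}$.

Induction on $|S|$ now gives $\sum_{a:\,S\subseteq\pi(a)}\delta(a)=0$. If all primes of a maximal $m$ were shared, then $S=\pi(m)$ would give $\delta(m)=0$.

**Step 3: every maximal $m$ is a prime that divides no cone order of one of the groups.** Let $p\mid m$ be unshared, and suppose by symmetry that $\delta(m)>0$. Then $m$ is the only cone order of $\Gamma$ divisible by $p$. The group $\Lambda$ has at most one cone order $m'$ divisible by $p$, and $m'\ne m$. If $m'$ exists, it lies in the support of $\delta$, so it is squarefree by Step 1.

For $T\subseteq\pi(L)$, apply Lemma 4 to $d=\prod_{\ell\in T}\ell^{v_\ell(L)}$, which has $f(d)=1$. This gives
$$\sum_a\delta(a)\big(\mathbf 1_{\pi(a)\subseteq T}+\mathbf 1_{\pi(a)\cap T=\emptyset}\big)=0.$$
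For $p\notin T$, subtract this identity from the one for $T\cup\{p\}$. Only multiples $a$ of $p$ contribute. Such an $a$ contributes $\delta(a)\psi_E(T)$, where
$$E=\pi(a)\setminus\{p\},\qquad\psi_E(T)=\mathbf 1_{E\subseteq T}-\mathbf 1_{E\cap T=\emptyset}.$$
The function $\psi_E$ determines $E$. It vanishes identically if $E=\emptyset$, and otherwise $E$ is the smallest set on which it equals $1$.

If $m'$ existed, we would therefore get $m'=m$. So $m'$ does not exist, and then $m=p$.

**Step 4: conclusion.** By Step 3, the support of $\delta$ consists of such primes. By (2) there are at least two of them, so we may choose one with $p\ne3$. Say $p$ is a cone order of $\Gamma$ and divides no cone order of $\Lambda$.

- If $p\ge5$, choose a prime $r\le R$ with $r\equiv2\pmod p$ and $r\equiv1\pmod{2L/p^{v_p(L)}}$. Take $H=\mathrm{PSL}_2(r)$, whose order is prime to $p$.
- If $p=2$, choose a prime $r\le R$ with $r\equiv1\pmod{2L}$. Take $H=\mathrm{SL}_2(r)$, whose only involution is central.

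With $V=\mathfrak{sl}_2(\mathbb F_r)$, both cases give $w_\Gamma\le2k-2$. Lemma 3 gives $w_\Lambda=2k$; when $p=2$, we use that all cone orders of $\Lambda$ are odd. This contradicts (1), and Theorem A is proved. ∎

## 5. A lifting lemma

Fix an odd prime $p$, and let $\mu$ be the group of complex roots of unity of order prime to $p$. For a finite group $G$, the group $M(G)=H^2(G,\mu)$ is finite. Each $\alpha\in M(G)$ defines a central extension $G_\alpha$ of $G$ by $\mu$. Every $p$-element $x\in G$ has a unique lift $\tilde x\in G_\alpha$ that is a $p$-element.

A *system* in $G$ is a tuple $\mathbf x=(x_1,\dots,x_k)$ of $p$-elements with product $1$. Its *invariant* is the character
$$M(G)\to\mu,\qquad\alpha\mapsto\alpha(\mathbf x):=\tilde x_1\cdots\tilde x_k.$$
For a homomorphism $\varphi$ we have $\alpha(\varphi\mathbf x)=(\varphi^*\alpha)(\mathbf x)$.

**Lemma 5.** *Let $V$ be an abelian minimal normal subgroup of $G$ of order prime to $p$, and let $\bar G=G/V$. Let $\mathbf x$ be a generating system in $G$, with image $\bar{\mathbf x}$. Let $\bar{\mathbf y}$ be a generating system in $\bar G$ with the same length and invariant as $\bar{\mathbf x}$. Suppose that $|[V,\bar y_i]|\ge|[V,\bar x_i]|$ for all $i$.*

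*Then $\bar{\mathbf y}$ lifts to a generating system in $G$ with the same invariant as $\mathbf x$.*

*Proof.* For $\alpha\in M=M(G)$, write $\tilde V$ for the preimage of $V$ in $G_\alpha$. Note that $G$ has no nontrivial quotient of order prime to $p$.

Suppose first that $V$ is central, and so of prime order. Lift the $\bar y_i$ to $p$-elements $y_i$. An embedding $V\to\mu$ turns the extension $G$ into a class of $M(\bar G)$. Comparing invariants on this class gives $\prod y_i=1$. The $y_i$ generate $G$, since otherwise $V$ would be a direct factor.

For every $\alpha$, the commutator map $G\to\operatorname{Hom}(V,\mu)$ is trivial, so $\tilde V$ is central. As $\mu$ is divisible, it has a complement in $\tilde V$. Thus $\alpha$ is inflated from $\bar G$, and $\alpha(\mathbf y)=\alpha(\mathbf x)$.

From now on $V$ is not central, so $[V,G]=V$. Let $\mathbf z$ be either $\bar{\mathbf x}$ or $\bar{\mathbf y}$, and let $X(\mathbf z)$ be the set of systems in $G$ lifting it.

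**Step 1: counting lifts.** Fix $p$-element lifts $g_i$ of the $z_i$. By Sylow's theorem, the $p$-element lifts of $z_i$ are the $|[V,z_i]|$ conjugates of $g_i$ under $V$. Put $h_i=g_1\cdots g_i$ and $h_0=1$. Replacing each $g_i$ by $g_i^{v_i}$ multiplies their product on the left by
$$\sum_i(h_i-h_{i-1})v_i,\tag{3}$$
in additive notation. This is a homomorphism in $(v_i)$. Its image contains every $(h_i-1)V$, so it equals $[V,G]$.

Choose the $v_i\in V$ independently and uniformly. The product is then uniform on $V$. Conditioned on the product being $1$, the tuple is uniform on $X(\mathbf z)$. In particular,
$$|X(\mathbf z)|=|V|^{-1}\prod_i|[V,z_i]|.\tag{4}$$

**Step 2: averaging a class with $\tilde V$ abelian.** Let $\operatorname{av}_{\mathbf z}(\alpha)$ be the average of $\alpha(\cdot)$ over $X(\mathbf z)$. With $w=\prod\tilde g_i^{\,v_i}\in\tilde V$, we have
$$\operatorname{av}_{\mathbf z}(\alpha)=\mathbb E(w\mid w\in\mu).$$
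Let $M_0\le M_1\le M$ be the subgroups of inflated classes and of classes with $\tilde V$ abelian, respectively.

For $\alpha\in M_0$, the hypothesis gives $\operatorname{av}_{\mathbf z}(\alpha)=\alpha(\mathbf x)$.

For $\alpha\in M_1\setminus M_0$, computation (3) in $\tilde V$ shows that $w$ is uniform on a coset of $[\tilde V,G]$. This finite normal subgroup of $G_\alpha$ maps onto $V$. It meets $\mu$ nontrivially, since otherwise $\alpha$ would be inflated. Hence $\operatorname{av}_{\mathbf z}(\alpha)=0$.

**Step 3: averaging a class $\alpha\notin M_1$.** By minimality of $V$, the centre of $\tilde V$ is $\mu$. So $\tilde V$ has a unique irreducible complex representation $\Pi$ in which each $t\in\mu$ acts as the scalar $t$. Its degree is $d=|V|^{1/2}$, and its character vanishes off $\mu$. The images of coset representatives of $\mu$ form a basis of the matrix algebra.

Let $\hat G$ be the group of pairs $(g,T)\in G_\alpha\times\mathrm{GL}_d(\mathbb C)$ such that
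$$T\,\Pi(v)\,T^{-1}=\Pi(gvg^{-1})\ \text{ for all }v\in\tilde V,\qquad\det T\in\mu .$$
By uniqueness of $\Pi$, and because $p\nmid d$, this is a central extension of $G_\alpha$ by $\mu$. Its quotient by $\{(v,\Pi(v)):v\in\tilde V\}$ defines a class $\beta\in M(\bar G)$ that depends only on $\alpha$.

Let $(\tilde g_i,T_i)$ be the $p$-element lift of $\tilde g_i$. By the definition of $\beta$,
$$\prod_iT_i^{\Pi(v_i)}=\beta(\mathbf z)\,\Pi(w).$$
By Schur's lemma, the average of the $i$th factor is the scalar $\operatorname{tr}(T_i)/d$. Averaging and taking traces gives
$$\operatorname{av}_{\mathbf z}(\alpha)=|V|\,\beta(\mathbf z)^{-1}\prod_i\frac{\operatorname{tr}T_i}{d}.$$

The trace of $T_i$ has three properties.

- Its squared absolute value is the trace of conjugation by $T_i$ on the matrix algebra. In the basis above, this trace is $|C_V(z_i)|$, because the $p$-element $\tilde g_i$ centralises the preimage of $C_V(z_i)$.
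- It is a rational integer. Indeed, it is a sum of $p$-power roots of unity. By uniqueness of $\Pi$ and of $T_i$, it is fixed by every automorphism of $\mathbb C$ that fixes $\mu$ pointwise.
- It is congruent to $d$ modulo $p$, since $T_i$ has $p$-power order.

Thus $d/\operatorname{tr}T_i$ is the unique integer that is congruent to $1$ modulo $p$ and has square $|[V,z_i]|$. In particular, it does not depend on $\alpha$. Let $\nu(\mathbf z)$ be the product of these integers. Then
$$\operatorname{av}_{\mathbf z}(\alpha)=\frac{|V|\,\beta(\bar{\mathbf x})^{-1}}{\nu(\mathbf z)},\qquad \nu(\mathbf z)^2=\prod_i|[V,z_i]|,\qquad\nu(\mathbf z)\equiv1\pmod p.\tag{5}$$
If $M=M_1$, define $\nu(\mathbf z)$ instead to be the positive square root of $\prod_i|[V,z_i]|$.

**Step 4: the proportion of good lifts.** Let $\xi$ be the invariant of $\mathbf x$, and put $c=|M_0|/|M|$. By Fourier inversion on $M$, the proportion of $X(\mathbf z)$ with invariant $\xi$ is
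$$\frac1{|M|}\sum_{\alpha\in M}\xi(\alpha)^{-1}\operatorname{av}_{\mathbf z}(\alpha)=c\Big(1+\frac A{\nu(\mathbf z)}\Big).$$
Here $A$ is independent of $\mathbf z$. It is real, because the left side is a proportion.

A non-generating lift generates a complement to $V$. So these lifts are exactly the tuples $s(\mathbf z)$, one for each homomorphic section $s:\bar G\to G$. The invariant of $s(\mathbf z)$ is the same for both choices of $\mathbf z$. By (4), the proportion of lifts that generate $G$ and have invariant $\xi$ is therefore
$$J(\mathbf z)=c\Big(1+\frac A{\nu(\mathbf z)}\Big)-\frac B{\nu(\mathbf z)^2},$$
with $B\ge0$ independent of $\mathbf z$.

We know that $J(\bar{\mathbf x})>0$, and we must show that $J(\bar{\mathbf y})>0$. If $M=M_1$, then $A=0$ and this is immediate.

**Step 5: the case $M\ne M_1$.** Now $V$ has a nondegenerate invariant alternating form. Taking adjoints is an automorphism of order at most two of the field $E=\operatorname{End}_G(V)$. Let $E_0$ be its fixed field, and put $q=|E_0|$.

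Every invariant alternating form is obtained from the given one by an element of $E_0$. The map sending $\alpha$ to its commutator form is a homomorphism with kernel $M_1$. Hence $[M:M_1]\le q$.

Each $|[V,z_i]|$ is a power of $q^2$. This is clear if $E\ne E_0$. If $E=E_0$, the form is the trace of an invariant skew-symmetric $E$-bilinear form. That form is alternating: in characteristic $2$, its restriction to the diagonal is additive and invariant, so it vanishes on $[V,G]=V$. Since $V=C_V(z_i)\perp[V,z_i]$, the $E$-dimension of $[V,z_i]$ is even.

Put $a=A/\nu(\bar{\mathbf x})$ and $t=\nu(\bar{\mathbf x})/\nu(\bar{\mathbf y})$. By Step 2, the proportion of $X(\bar{\mathbf x})$ whose invariant agrees with $\xi$ on $M_1$ is $|M_0|/|M_1|\le cq$. Hence
$$0<1+a\le q.$$
If $t=1$, we are done. By the congruence in (5), $t\ne-1$. So we may assume that $0<|t|\le1/q$. Since $J(\bar{\mathbf x})>0$, we have $B/\nu(\bar{\mathbf x})^2<c(1+a)$. Therefore
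$$J(\bar{\mathbf y})>c\big(1+at-(1+a)t^2\big)=c(1-t)\big(1+(1+a)t\big)\ge0.\qquad∎$$

## 6. Small groups generated by elements of order $p$

In this section $p$ is a sufficiently large prime and $e=e(p)$. Call a group *small* if its order is at most $2^{e/10}$. A small group $G$ has $\log_2|G|<p/10$.

Call a group *admissible* if it is small and generated by elements of order $p$. Quotients of admissible groups are admissible. An admissible group has no nontrivial $p'$-quotient, and it acts trivially on every set of fewer than $p$ points.

We use the following facts. For the standard properties of simple groups and their modules, see [GLS].

**(F1)** If $\ell$ is prime and $p\mid\ell^j-1$ with $1\le j<e$, then $\ell\equiv\pm1\pmod p$, by the definition of $e$. In particular $\ell>p$. Passing to the Frattini quotient, we see that an element of order $p$ acts trivially on any small $\ell$-group with $\ell<p$.

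**(F2)** Let $S$ be a small nonabelian simple group. By the classification, its outer automorphism group and Schur multiplier have no prime divisor exceeding $1+\log_2|S|$. So both are $p'$-groups.

Suppose that $p$ divides $|S|$. Then $S$ is neither alternating nor sporadic, so it is of Lie type over some $\mathbb F_q$, with $q=\ell^f$. If $\ell\neq p$, the order formula gives $p\mid\ell^j-1$ for some $j\le2\log_2|S|<e$. Hence
$$\ell=p\quad\text{or}\quad\ell\equiv\pm1\pmod p .$$
In particular $\ell\ge p$. The universal cover of $S$ is then $\tilde S=\mathbf G^{\mathrm{Fr}}$, where $\mathbf G$ is simple and simply connected and $\mathrm{Fr}$ is a Frobenius map.

The number of positive roots, the rank $\kappa$ of $\mathbf G$, and $f$ are all at most $\log_2|S|$. So the Weyl group has order prime to $p$. If $\gamma_0$ is the sum of the positive coroots, then every positive root $\alpha$ satisfies
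$$0<\langle\alpha,\gamma_0\rangle=2\operatorname{ht}(\alpha)<p/5.\tag{6}$$

**(F3)** For such $\tilde S$, every nontrivial irreducible representation in characteristic different from $\ell$, including characteristic zero, has degree at least $q^\kappa/3$ [LS].

As usual, $F(G)$ is the Fitting subgroup and $E(G)$ is the product of the components of $G$.

**Lemma 6.** *Let $Q$ be admissible and let $N=O_{p'}(Q)$.*

1. *If $V$ is a chief factor of $Q$ of $\ell$-power order and $G=Q/C_Q(V)$, then $G=Z(G)E(G)$, and all components of $G$ are of Lie type in characteristic $\ell$.*
2. *The group $N$ is soluble and $Q/N=Y\times U$. Here $Y$ is a direct product of simple groups of Lie type, of orders divisible by $p$ and characteristics different from $p$. The group $U/O_p(U)$ is a central product of quasisimple groups of Lie type in characteristic $p$. Empty products are allowed.*

*Proof.* A nonabelian chief factor has fewer than $p$ simple factors, so it is simple. By (F2), $Q$ acts on it by inner automorphisms. It is therefore a quotient of $Q$, and its order is divisible by $p$. In particular, $N$ is soluble.

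(1) We have $O_\ell(G)=1$. Let $s\ne\ell$ be prime. If $s<p$, then $O_s(G)$ is central by (F1). If $s\ge p$, then $s>\dim V$, so $O_s(G)$ is diagonalisable over $\overline{\mathbb F}_\ell$. The group $G$ permutes its fewer than $p$ eigencharacters, and so fixes each of them. Again $O_s(G)$ is central. Thus $F(G)=Z(G)$.

Similarly, $G$ normalises each component and acts on it by inner automorphisms. So $G=E(G)C_G(E(G))$. Since $F(G)E(G)$ contains its centraliser, $C_G(E(G))=Z(G)$. By (F3), a component of characteristic other than $\ell$ would force $\dim V\ge p/3$, which is impossible.

(2) Put $\bar Q=Q/N$ and $O=O_p(\bar Q)=F(\bar Q)$. The Fitting subgroup is the intersection of the centralisers of the chief factors. By (1), $K=\bar Q/O$ therefore has a central subgroup $Z$ such that $K/Z$ is a subdirect product, and hence a direct product, of nonabelian simple groups. Since $O_p(K)=1$, the group $Z$ has order prime to $p$. So $K$ is perfect, and is a central product of quasisimple groups.

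Let $Y_0$ be the preimage in $\bar Q$ of the product of those factors whose characteristic is not $p$. By (1), $Y_0$ centralises every chief factor of $\bar Q$ inside $O$. So it induces a $p$-group of automorphisms of $O$, and the last term $Y$ of its derived series centralises $O$.

Hence $Y$ is a perfect central extension of a product of simple groups. By (F2), $Z(Y)$ is a normal $p'$-subgroup of $\bar Q$, so it is trivial. Finally, $\bar Q$ acts on $Y$ by inner automorphisms. Take $U=C_{\bar Q}(Y)$. ∎

**Lemma 7.** *Every $p$-element of $U$ has order dividing $p$.*

*Proof.* Let $P$ be a Sylow $p$-subgroup of the admissible group $U$, and let $O=O_p(U)$. Since $|P|<p^p$, the group $P$ is regular [Hu, III.10]. Thus $\Omega=\{x\in P:x^p=1\}$ is a subgroup. Moreover, $x\mapsto x^p$ is a homomorphism if $P'\le\Omega$.

Put $O_1=O\cap\Omega$, which is normal in $U$. If $y$ has order $p$ and $o\in O$, then $[o,y]$ is a product of two elements of order $p$ in the regular group $\langle O,y\rangle$. So $[o,y]\in O_1$, and $O/O_1$ is central in $U/O_1$. As $U/O$ is perfect with Schur multiplier of order prime to $p$,
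$$U/O_1=(O/O_1)\times S_1\cdots S_t,$$
where the $S_j$ are commuting quasisimple groups of characteristic $p$.

Write $P/O_1=(O/O_1)\times\prod P_j$, and let $B_j=P_jT_j$ be the corresponding Borel subgroup of $S_j$. By (6), the torus $T_j$ contains the regular element $\gamma_0(a)$, where $a$ generates $\mathbb F_p^\times$. Hence $C_{P_j}(T_j)=1$.

Let $A_j$ be the projection of $\Omega/O_1$ to $P_j$. Since $T_j$ normalises $\Omega/O_1$, coprime action gives
$$A_j=[A_j,T_j]=[\Omega/O_1,T_j]\le\Omega/O_1 .$$
It follows that $\Omega/O_1=\prod A_j$. The conjugates of $\Omega$ generate $U$, so $O=O_1$ and every $A_j\ne1$.

Each $A_j$ is strongly closed: any $S_j$-conjugate of an element of $A_j$ that lies in $P_j$ lies in $A_j$. We use the following case of the Flores–Foote classification [FF]. If a simple group of Lie type in characteristic $p\ge5$ has a nontrivial proper strongly closed subgroup of a Sylow $p$-subgroup, then the group is $\mathrm{PSU}_3(q)$ and the subgroup is the centre of the Sylow subgroup.

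Consequently $P/\Omega=\prod P_j/A_j$ is abelian and $P/O$ has exponent dividing $p$. The $p$th power map therefore gives an $N_U(P)$-equivariant embedding $P/\Omega\to O$.

Suppose that some $A_j\ne P_j$, so that $S_j$ is a quotient of $\mathrm{SU}_3(q)$. The element $\operatorname{diag}(a,a^{q-1},a^{-q})$, with $a\in\mathbb F_{q^2}^\times$, acts on the simple $B_j$-module $P_j/A_j\cong\mathbb F_{q^2}$ as $a^{2-q}$. This module embeds in $O$, and hence in a chief factor, inside $O$, of the preimage of $S_j$. Extending scalars, we obtain a simple $\overline{\mathbb F}_p\mathrm{SU}_3(q)$-module of dimension less than $p$ with a Borel-stable line of character $a^{2-q}$.

By the theorems of Steinberg and Curtis, this module has highest weight $(i,i')$ with $0\le i,i'<q$. Its unique Borel-stable line has character $a^{i+qi'}$. The congruence
$$i+qi'\equiv2-q\pmod{q^2-1}$$
forces $(i,i')=(1,q-1)$. The restriction to the second simple-root $\mathrm{SL}_2$ then has a composition factor of highest weight $q-1$. This factor has dimension $q\ge p$, a contradiction. Hence $\Omega=P$. ∎

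For an abelian $p$-group $P$, write $\Omega(P)=\{x\in P:x^p=1\}$.

**Lemma 8.** *Let $S$ be a simple factor of $Y$, of characteristic $\ell$.*

1. *A Sylow $p$-subgroup $P$ of $\tilde S$ lies in a maximal torus of $\mathbf G$, and every root of this torus is nontrivial on $\Omega(P)$.*
2. *Every nontrivial eigencharacter of $P$ in an $\overline{\mathbb F}_\ell\tilde S$-module of dimension less than $p/3$ is nontrivial on $\Omega(P)$.*
3. *The product of any five regular semisimple conjugacy classes of $\tilde S$ is $\tilde S$.*

*Proof.* (1) Write $q\equiv\epsilon\pmod p$ with $\epsilon=\pm1$, and put $a=v_p(q-\epsilon)$. Since $\ell\equiv\pm1\pmod p$ and $p\nmid f$, we have $\ell\equiv\pm1\pmod{p^a}$.

Let $\mathbf T$ be a maximally split torus if $\epsilon=1$, and its twist by the longest Weyl element if $\epsilon=-1$. Then $\mathrm{Fr}$ acts on cocharacters as $\epsilon q\tau$, for a diagram automorphism $\tau$. So $\mathbf T^{\mathrm{Fr}}$ is a product of cyclic groups of orders $|(\epsilon q)^{|I|}-1|$, one for each $\tau$-orbit $I$ of simple coroots. Here $|I|\le3$.

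Let $\gamma_I$ be the sum of the coroots in $I$, and let $\zeta\in\overline{\mathbb F}_\ell^\times$ have order $p^a$. The Sylow $p$-subgroup of $\mathbf T^{\mathrm{Fr}}$ is
$$P=\prod_I\langle\gamma_I(\zeta)\rangle .$$
By (6), no root is trivial on the element $\gamma_0(\zeta^{p^{a-1}})\in\Omega(P)$. Hence $C_{\mathbf G}(P)^\circ=\mathbf T$, and $N_{\tilde S}(P)/\mathbf T^{\mathrm{Fr}}$ embeds in the Weyl group. So $P$ is a Sylow subgroup of its normaliser, and therefore of $\tilde S$.

(2) We may assume that the module is simple. By Steinberg's theorems it is a tensor product of Frobenius twists of restricted simple $\mathbf G$-modules $V_j$. Since $\ell\equiv\pm1\pmod{p^a}$, each eigencharacter of $P$ is the restriction of some $\omega=\sum\pm\omega_j$, with $\omega_j$ a weight of $V_j$.

By Premet's theorem [Pr], a restricted simple module in characteristic greater than $3$ has the same set of weights as the corresponding module in characteristic zero. Its root strings are therefore unbroken, so $|\langle\omega_j,\alpha^\vee\rangle|\le\dim V_j-1$ for all roots $\alpha$. Hence
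$$|\langle\omega,\gamma_I\rangle|\le3\sum_j(\dim V_j-1)<3\prod_j\dim V_j<p .$$
If $\omega$ is trivial on $\Omega(P)$, all the integers $\langle\omega,\gamma_I\rangle$ are divisible by $p$. They then vanish, so $\omega$ is trivial on $P$.

(3) A regular semisimple element has centraliser of order at most $(q+1)^\kappa\le2q^\kappa$. By Frobenius's formula, $g$ lies in the product of the classes of $c_1,\dots,c_5$ provided that
$$\sum_\chi\frac{\chi(c_1)\cdots\chi(c_5)\,\overline{\chi(g)}}{\chi(1)^4}\ne0.$$
Column orthogonality gives $\sum_\chi|\chi(c_1)\chi(c_2)|\le2q^\kappa$ and $|\chi(c_i)|\le(2q^\kappa)^{1/2}$. By (F3), the nontrivial characters contribute at most $(2q^\kappa)^{5/2}(3/q^\kappa)^3$ in absolute value. This is less than $1$, since $q\ge p$ is large. ∎

## 7. Proof of Theorem B

### The lower bound

Every quotient of $\Lambda_p$ is a quotient of $\Gamma_p$. Let $Q$ be a small quotient of $\Gamma_p$, with corresponding generating system $\mathbf x=(x_1,\dots,x_{20})$. We must show that $Q$ is a quotient of $\Lambda_p$.

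The group $Q$ is generated by $x_2,\dots,x_{20}$, so it is admissible. Write $Q/N=Y\times U$ as in Lemma 6, and let $(s_i,u_i)$ be the image of $x_i$. Let $\tilde Y$ be the universal cover of $Y$. Identify a Sylow $p$-subgroup of $Q$ with its image $P_Y\times P_U$, and identify $P_Y$ with a Sylow subgroup of $\tilde Y$. Fix a chief series of $Q$ through $N$, and let $\mathcal V$ be the list of its factors inside $N$.

**Step 1: eigencharacters.** We claim that every nontrivial eigencharacter of $P_Y$ on a factor $V\in\mathcal V$ is nontrivial on $\Omega(P_Y)$.

Let $V$ have characteristic $\ell$, and put $G=Q/C_Q(V)$. By Lemma 6, $G/Z(G)$ is a product of simple groups of characteristic $\ell\ne p$. So $Q\to G/Z(G)$ factors through $Y$, and it lifts to a homomorphism $\tilde Y\to E(G)$. The factors of $\tilde Y$ of other characteristics map trivially.

The abelian quotient $G/E(G)$ of $Q$ is a $p$-group, so $N$ and $Y$ map trivially to it. Hence $P_Y\le Q$ maps into $E(G)$. The two resulting maps $P_Y\to E(G)$ agree modulo the central $p'$-group $Z(E(G))$, so they are equal. The claim now follows from Lemma 8(2), applied to each factor of $\tilde Y$.

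**Step 2: choosing conjugacy classes.** Fix $i$, and conjugate $x_i$ to an element $(s,u)\in P_Y\times P_U$. Diagonalise the abelian group $P_Y\times\langle u\rangle$ on every $V\in\mathcal V$, after extending scalars. Choose $s'\in\Omega(P_Y)$ uniformly at random, and impose the following conditions:

- $\omega(s',u)\ne1$ for every eigencharacter $\omega$ that is nontrivial on $P_Y$;
- $\alpha(s')\ne1$ for every positive root $\alpha$ of every factor of $\tilde Y$.

By Step 1 and Lemma 8(1), each condition fails with probability at most $1/p$. There are at most $\log_2|N|+\log_2|Y|<p$ conditions, so some $s'$ satisfies them all.

Put $z_i=(s',u)\in Q$, and let $\mathcal C_i$ be the class of $s'$ in $\tilde Y$. This class is regular semisimple in every factor. Lemma 7 gives $z_i^p=1$. An eigencharacter that is trivial on $P_Y$ takes the same value on $(s,u)$ and $(s',u)$. Therefore
$$|[V,z_i]|\ge|[V,x_i]|\qquad\text{for all }V\in\mathcal V.\tag{7}$$

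**Step 3: a new system in $Q/N$.** The group $\tilde Y$ is generated by three elements $g_1,g_2,g_3$. To see this, recall that every finite simple group $S$ has a generating pair $(a,a')$. The triples $(a,a',a'')$, for $a''\in S$, are pairwise inequivalent under $\operatorname{Aut}S$. So $S^t$ is $3$-generated for $t\le|S|$. Each simple factor of $Y$ occurs fewer than $p\le|S|$ times, so $Y$ is $3$-generated. Any lifts of generators of $Y$ generate its perfect central extension $\tilde Y$.

Let $z\in Z(\tilde Y)$ be the product of the $p$-element lifts of $s_1,\dots,s_{20}$. By Lemma 8(3), we can choose $s_i'\in\mathcal C_i$ so that the four consecutive blocks of five have products
$$g_1,\qquad g_2,\qquad g_3,\qquad(g_1g_2g_3)^{-1}z .$$
Let $\bar y_i\in Y\times U$ be the image of $(s_i',u_i)$. It is conjugate to the image of $z_i$.

The $\bar y_i$ form a system. The subgroup they generate projects onto $Y$ and onto $U$. These two groups have no common nontrivial quotient, so the $\bar y_i$ generate $Y\times U$.

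This system has the same invariant as the image of $\mathbf x$. Indeed, in any central extension of $Y\times U$ the preimages of $Y$ and $U$ commute, because $Y$ is perfect. The contribution from $U$ is unchanged, and the contribution from $Y$ is determined by $z$.

**Step 4: lifting.** Lift $\bar{\mathbf y}$ through the factors in $\mathcal V$, one at a time. Since $N$ is a $p'$-group, at every stage each $p$-element lift of $\bar y_i$ is conjugate to the image of $z_i$. So (7) allows us to apply Lemma 5 at every stage.

We obtain a generating system $(y_1,\dots,y_{20})$ of $Q$ with $y_i$ conjugate to $z_i$. Thus $y_i^p=1$ for all $i$, and $Q$ is a quotient of $\Lambda_p$. ∎

### The upper bound

Suppose that $e=e(p)\ge p^\eta$. Choose an odd prime $r\le R$ of multiplicative order $e$ modulo $p^2$.

Bourgain, Glibichuk and Konyagin [BGK] proved that, for large $p$, nontrivial additive character sums over a subgroup of $\mathbb F_p^\times$ of order $e\ge p^\eta$ have absolute value at most $ep^{-\gamma}$, where $\gamma=\gamma(\eta)>0$. By orthogonality, there is $h=h(\eta)$ such that every $j\in\mathbb Z/p$ is congruent modulo $p$ to a sum $t_j$ of $h$ powers of $r$.

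The $p$ integers $t_j+1-t_{j+1}$, for $j\in\mathbb Z/p$, are all divisible by $p$, and their sum is $p$. So one of them is not divisible by $p^2$. This gives a signed sum $\sum_{i=1}^{2h+1}\pm r^{a_i}$ that is divisible by $p$ but not by $p^2$.

Let $H=\mathrm{SL}_2(\mathbb F_{r^e})$, with natural module $W$, and let $V=\bigotimes_iW^{(r^{a_i})}$. For an element of order $p^j$, the dimension of the fixed space is the number of sign choices with
$$\sum_i\pm r^{a_i}\equiv0\pmod{p^j}.$$
So elements of orders $p$ and $p^2$ have ranks $w_1<w_2$. Lemma 3 gives
$$w_{\Gamma_p}=w_2+19w_1>20w_1=w_{\Lambda_p}.$$
By (1), $D$ is at most the cost of this test. Hence
$$\log D\le(3+20\cdot4^{2h+1})\,e\log R\ll_\eta e\log p .\qquad∎$$
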